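\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\nt}{\overset{\scriptscriptstyle\sphericalangle}{\to}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\CAD}{CAD}

\numberwithin{equation}{section}
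\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Clark measures and CAD via partial inversion]{Atoms of matrix-valued Clark measures and angular derivatives via partial inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{\bmu^\alpha\}_{\alpha\in\cU(n)}$ be the Aleksandrov--Clark measures of a purely contractive analytic matrix function $b$ on the unit disc. Liaw, Martin and Treil proved that at an atom $\la$ of $\bmu^\alpha$ the function $b\alpha^*$ has a Carath\'eodory angular derivative on the range of $\bmu^\alpha\{\la\}$, and that the Moore--Penrose inverse of this derivative is $\la\bmu^\alpha\{\la\}$.

We deduce this theorem, in full generality, from the Herglotz representation and one identity for $2\times2$ block matrices. No functional model and no space of functions is involved.

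The same argument characterizes the range of the atom by the Carath\'eodory condition. We also give a short independent proof of the strong mutual singularity theorem of the same authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following D.~Clark \cite{Clark}, one attaches to an analytic self-map $b$ of the unit disc $\D$ the measures $\mu^\alpha$, $|\alpha|=1$, on $\T=\partial\D$ whose Poisson integrals are $\re\frac{\alpha+b}{\alpha-b}$. Their atoms are given by Nevanlinna's formula
\[
\mu^\alpha\{\la\}=\lim_{z\nt\la}\frac{1-\bar\la z}{1-\bar\alpha b(z)},
\]
where the limit is non-tangential. Taking reciprocals, one sees that $b$ has an angular derivative at each atom, and that this derivative equals $\alpha\bar\la/\mu^\alpha\{\la\}$.

For matrix-valued $b$ Nevanlinna's formula remains true, but its limit is in general a singular matrix, so it cannot be inverted. C.~Liaw, R.~T.~W.~Martin and S.~Treil showed in \cite[Theorem 7.4]{LMT} that the conclusion survives if the derivative is compressed to the range of the atom. They also showed that one has to compress on both sides \cite[Section 7.3]{LMT}. Our main goal is a simple proof of their theorem, which is Theorem \ref{t:CAD} below.

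The proof in \cite{LMT} starts from a formula of \cite{LTFinite} for the unitary Clark operator between $L^2(\bmu^\alpha)$ and the Sz.-Nagy--Foia\c{s} model space. From it the convergence of a Taylor series at $\la$ is derived; Abel's theorem then gives a radial limit, and a normal families argument gives a non-tangential one. Another established approach to angular derivatives goes through weak limits of reproducing kernels in de~Branges--Rovnyak spaces; see D.~Sarason \cite[Chapter VI]{Sarason} for scalar functions, and V.~Bolotnikov and H.~Dym \cite{BD} for matrix ones. See also D.~Z.~Arov \cite{Arov} for earlier work on a matrix Carath\'eodory theorem and jumps of spectral functions.

Here we show that the scalar argument of taking reciprocals is enough, once one knows what happens to an atom when $b$ is compressed to a subspace. This is settled in Section \ref{s:compress}. An atom is the largest matrix whose product with the Poisson kernel lies below the real part of the corresponding Herglotz function, and the relevant inequalities do not change when that function is \emph{partially inverted}. In Section \ref{s:CAD} we deduce the theorem. Apart from the Herglotz representation, which is needed to define $\bmu^\alpha$, the only analytic tools are dominated convergence and Cauchy's estimate.

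Partial inversion, also called gyration or the principal pivot transform, is an old device, and it is well known to preserve positivity of the real part. We refer to R.~J.~Duffin, D.~Hazony and N.~Morrison \cite{DHM} for its use in network theory, and to \cite{Tsat, PTD} for later accounts. The extremal matrix that appears in Section \ref{s:compress} is the shorted operator of M.~G.~Kre\u{\i}n \cite{Krein}; see also \cite{Anderson}. To our knowledge, the application to atoms of Clark measures is new.

The last two sections are not needed for the main proof. In Section \ref{s:cond} we obtain the converse of Theorem \ref{t:CAD}, together with the description of the range of an atom from \cite[Theorem 8.3]{LMT}. In Section \ref{s:sing} we prove the Aronszajn--Donoghue type result \cite[Theorem 5.1]{LMT}, whose self-adjoint counterparts can be found in \cite{LTJST, LTV, LST}. The original proof uses Poltoratski's theorem on normalized Cauchy transforms, matrix densities, and a separated family in a vector-valued $L^2$ space. We replace these by the fact that a certain determinant has isolated zeros.

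\section{Preliminaries}\label{s:prelim}

\subsection{Matrix-valued Aleksandrov--Clark measures}
Let $\sS(n)$ be the class of analytic functions $b:\D\to\C^{n\times n}$ with $\|b(z)\|<1$ for all $z\in\D$, and let $\cU(n)$ be the unitary group. We put $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/(2i)$. Hermitian matrices are ordered by their quadratic forms. A limit as $z\nt\la$ is a limit as $z\to\la$ in each of the Stolz regions
\[
\Gamma_t(\la)=\{z\in\D:|z-\la|<t(1-|z|)\},\qquad t>1.
\]

An analytic matrix function $F$ on $\D$ is called \emph{Herglotz} if $\re F\ge0$. By the Herglotz representation theorem, such a function has the form
\begin{equation}\label{e:Herglotz}
F(z)=i\im F(0)+\int_\T\frac{\zeta+z}{\zeta-z}\,\bsigma_F(\dd\zeta)
\end{equation}
with a unique finite non-negative matrix-valued measure $\bsigma_F$.

For $b\in\sS(n)$ and $\alpha\in\cU(n)$ the function
\[
H_\alpha=(I+b\alpha^*)(I-b\alpha^*)^{-1}
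\]
is Herglotz, and the \emph{Aleksandrov--Clark measure} is $\bmu^\alpha:=\bsigma_{H_\alpha}$. When $\alpha=I$ we write $\bmu$ and call it the Clark measure of $b$. Thus $\bmu^\alpha$ is the Clark measure of $b\alpha^*$.

It is convenient to work with $2(I-b)^{-1}=H_I+I$. Its real part is at least $I$. Its measure differs from $\bmu$ by a multiple of Lebesgue measure, so it has the same atoms as $\bmu$.

\subsection{Two known descriptions of a point mass}
For $\la\in\T$ let
\[
p_\la(z)=\re\frac{\la+z}{\la-z}=\frac{1-|z|^2}{|\la-z|^2}
\]
be the Poisson kernel. Both parts of the next lemma are classical.

\begin{lemma}\label{l:mass}
Let $F$ be a Herglotz function and let $\la\in\T$.
\begin{enumerate}
\item $\displaystyle\bsigma_F\{\la\}=\lim_{z\nt\la}\tfrac12(1-\bar\la z)F(z)$.
\item A Hermitian matrix $A$ satisfies $A\le\bsigma_F\{\la\}$ if and only if $p_\la A\le\re F$ everywhere in $\D$.
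\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\Gamma_t(\la)$ the function $\zeta\mapsto\frac12(1-\bar\la z)\frac{\zeta+z}{\zeta-z}$ is bounded by $t$ on $\T$. As $z\to\la$ it tends pointwise to the indicator of $\{\la\}$. So (i) follows from \eqref{e:Herglotz} by dominated convergence.

By \eqref{e:Herglotz} we have $\re F\ge p_\la\bsigma_F\{\la\}$, which gives the ``only if'' part of (ii). For the ``if'' part, multiply $p_\la(r\la)A\le\re F(r\la)$ by $(1-r)/2$, let $r\to1^-$, and use (i).
\end{proof}

For $F=2(I-b)^{-1}$, part (i) is the matrix Nevanlinna formula (cf.~\cite[Theorem 3.1]{LMT})
\begin{equation}\label{e:Nev}
\bmu\{\la\}=\lim_{z\nt\la}(1-\bar\la z)(I-b(z))^{-1}.
\end{equation}

\section{Point masses of compressions}\label{s:compress}

Let $E$ be a non-zero subspace of $\C^n$, with orthogonal projection $P_E$ and identity operator $I_E$. Block matrices and direct sums will refer to the decomposition $\C^n=E\oplus E^\perp$. For $b\in\sS(n)$ the \emph{compression}
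\[
b_E(z):=P_E\,b(z)|_E
\]
again satisfies $\|b_E(z)\|<1$. We denote its Clark measure by $\bmu_E$; the values of $\bmu_E$ are operators on $E$.

\begin{thm}\label{t:compress}
For every $\la\in\T$ and every Hermitian operator $A$ on $E$,
\[
A\oplus0\le\bmu\{\la\}\quad\Longleftrightarrow\quad A\le\bmu_E\{\la\}.
\]
\end{thm}

In other words, $\bmu_E\{\la\}\oplus0$ is the shorted operator of $\bmu\{\la\}$ to $E$. No properties of shorted operators will be used.

\begin{proof}
We may assume $E\ne\C^n$. Let $F=2(I-b)^{-1}$, with blocks $F_{jk}$. Since $\re F_{22}\ge I$, the block $F_{22}$ is invertible and $\|F_{22}^{-1}\|\le1$ on $\D$. So at each point of $\D$ the second equation of the system $F\bx=\by$ can be solved for $\bx_2$, and we get
\begin{equation}\label{e:exchange}
F\begin{pmatrix}\bx_1\\ \bx_2\end{pmatrix}=\begin{pmatrix}\by_1\\ \by_2\end{pmatrix}
\quad\Longleftrightarrow\quad
\wh F\begin{pmatrix}\bx_1\\ \by_2\end{pmatrix}=\begin{pmatrix}\by_1\\ \bx_2\end{pmatrix},
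\end{equation}
where the \emph{partial inverse} $\wh F$ is the analytic function
\[
\wh F=\begin{pmatrix}F_{11}-F_{12}F_{22}^{-1}F_{21}&F_{12}F_{22}^{-1}\\[2pt]-F_{22}^{-1}F_{21}&F_{22}^{-1}\end{pmatrix}.
\]
If $\by_2=0$, the left side of \eqref{e:exchange}, that is $2\bx=(I-b)\by$, implies $2\bx_1=(I_E-b_E)\by_1$. Hence $\wh F_{11}=2(I_E-b_E)^{-1}$.

The map $\bx\mapsto\wh\bx:=\bx_1\oplus\by_2$, where $\by=F\bx$, is a bijection of $\C^n$ that does not change the first component. By \eqref{e:exchange},
\[
\re(F\bx,\bx)=\re(\by_1,\bx_1)+\re(\by_2,\bx_2)=\re(\wh F\wh\bx,\wh\bx).
\]
Therefore $\wh F$ is Herglotz. Moreover, the quadratic form of $A\oplus0$ takes the same value at $\bx$ and at $\wh\bx$, so
\[
p_\la\,(A\oplus0)\le\re F\quad\Longleftrightarrow\quad p_\la\,(A\oplus0)\le\re\wh F.
\]
By Lemma \ref{l:mass}(ii), this says that $A\oplus0\le\bmu\{\la\}$ if and only if $A\oplus0\le\bsigma_{\wh F}\{\la\}$.

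It remains to find $\bsigma_{\wh F}\{\la\}$ from Lemma \ref{l:mass}(i). Its upper left block is $\bmu_E\{\la\}$, by \eqref{e:Nev} applied to $b_E$. Its lower right block is $0$, because $F_{22}^{-1}$ is bounded. As the matrix is non-negative, its off-diagonal blocks must then vanish too. Thus $\bsigma_{\wh F}\{\la\}=\bmu_E\{\la\}\oplus0$.
\end{proof}

\section{Carath\'eodory angular derivative at an atom}\label{s:CAD}

The following definition and theorem are due to Liaw, Martin and Treil \cite[Definition 7.1 and Theorem 7.4]{LMT}.

\begin{defn}
We say that $b\in\sS(n)$ has a \emph{Carath\'eodory angular derivative} (CAD) at $\la\in\T$ on a subspace $E$ if $b(z)\be\to\be$ as $z\nt\la$ for all $\be\in E$, and the limit
\[
\CAD_Eb(\la):=\lim_{z\nt\la}P_Eb'(z)P_E
\]
exists.
\end{defn}

\begin{thm}\label{t:CAD}
Let $b\in\sS(n)$, $\alpha\in\cU(n)$ and $\la\in\T$, and suppose that $E:=\ran\bmu^\alpha\{\la\}$ is non-zero. Then $b\alpha^*$ has a CAD at $\la$ on $E$, and the Moore--Penrose inverse of $\CAD_E(b\alpha^*)(\la)$ is $\la\bmu^\alpha\{\la\}$.
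\end{thm}

We first recall the standard passage between derivatives and difference quotients (cf.~\cite[Proposition 7.2]{LMT}).

\begin{lemma}\label{l:quotient}
A function $b\in\sS(n)$ has a CAD at $\la$ on a non-zero subspace $E$ if and only if the limit
\[
L=\lim_{z\nt\la}\frac{b_E(z)-I_E}{z-\la}
\]
exists. In this case $\CAD_Eb(\la)=L\oplus0$.
\end{lemma}

\begin{proof}
Suppose that $L$ exists. Since $b(z)$ is a contraction, for $\be\in E$ we have
\[
\|\be-b(z)\be\|^2\le2\re(\be-b_E(z)\be,\be)\to0\qquad\text{as }z\nt\la.
\]
The function $g(z)=b_E(z)-I_E-(z-\la)L$ is $o(|z-\la|)$ in every Stolz region. For $z\in\Gamma_t(\la)$ the circle with center $z$ and radius $(1-|z|)/2$ lies in $\Gamma_{2t+1}(\la)$, so Cauchy's estimate on this circle gives $b_E'(z)-L=g'(z)\to0$.

Conversely, if $b$ has a CAD on $E$, then the difference quotient is the average of $b_E'$ over the segment $(\la,z]$. This segment lies in $\Gamma_t(\la)$ whenever $z$ does, so the quotient converges.
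\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CAD}]
Replacing $b$ by $b\alpha^*$, we assume that $\alpha=I$. Then $\bmu\{\la\}=M\oplus0$, where $M$ is a positive invertible operator on $E$. By Theorem \ref{t:compress}, the conditions $A\le M$ and $A\le\bmu_E\{\la\}$ are equivalent, so $\bmu_E\{\la\}=M$. Formula \eqref{e:Nev} for $b_E$ now reads
\[
\lim_{z\nt\la}(1-\bar\la z)(I_E-b_E(z))^{-1}=M.
\]
This limit is invertible, so we may take inverses:
\[
\lim_{z\nt\la}\frac{b_E(z)-I_E}{z-\la}=\bar\la M^{-1}.
\]
By Lemma \ref{l:quotient}, $b$ has a CAD on $E$, equal to $\bar\la M^{-1}\oplus0$. Its Moore--Penrose inverse is $\la M\oplus0=\la\bmu\{\la\}$.
\end{proof}

\begin{remark*}
The limit \eqref{e:Nev} and positivity of the real part would not suffice by themselves. For $0<\e<1$ the matrices
\[
F_\e=\begin{pmatrix}\e^{-1}&\e^{-1/2}\\-\e^{-1/2}&1\end{pmatrix}
\]
satisfy $\re F_\e\ge I$, and $\e F_\e\to1\oplus0$ as $\e\to0$. However, $(F_\e^{-1})_{11}/\e$ equals $1/2$ rather than $1$. In the proof of Theorem \ref{t:compress} such behavior is excluded by applying Lemma \ref{l:mass}(ii) to $\wh F$ as well as to $F$.
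\end{remark*}

\section{Carath\'eodory condition and the range of an atom}\label{s:cond}

Applied to one-dimensional subspaces, Theorem \ref{t:compress} identifies the range of an atom. The equivalence of (i) and (iii) below is \cite[Theorem 8.3]{LMT}.

\begin{thm}\label{t:range}
Let $b\in\sS(n)$, $\alpha\in\cU(n)$ and $\la\in\T$. For a unit vector $\bx\in\C^n$ the following are equivalent:
\begin{enumerate}
\item $\bx\in\ran\bmu^\alpha\{\la\}$.
\item The function $b\alpha^*$ has a CAD at $\la$ on $\spn\{\bx\}$.
\item $b(z)^*\bx\to\alpha^*\bx$ as $z\nt\la$, and the Carath\'eodory condition holds:
\[
\liminf_{z\nt\la}\frac{1-\|b(z)^*\bx\|^2}{1-|z|^2}<\infty.
\]
\end{enumerate}
\end{thm}

In particular, $\ran\bmu^\alpha\{\la\}$ is the largest subspace on which $b\alpha^*$ has a CAD at $\la$.

\begin{proof}
Again we may take $\alpha=I$. Put $E=\spn\{\bx\}$, so that $b_E$ is the scalar function $\f(z)=(b(z)\bx,\bx)$.

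Statement (i) implies (ii) by Theorem \ref{t:CAD}, since the existence of a CAD passes to smaller subspaces.

If (ii) holds, then by Lemma \ref{l:quotient} we have in each Stolz region
\[
\|\bx-b(z)^*\bx\|^2+\bigl(1-\|b(z)^*\bx\|^2\bigr)=2\re(1-\f(z))=O(1-|z|).
\]
Both terms on the left are non-negative, so (iii) follows.

Assume (iii). We argue as in the classical proof of Julia's lemma. The Schwarz--Pick inequality \cite[Theorem 8.1.4]{RudinBall}, for the analytic map $z\mapsto\overline{b(z)^*\bx}$ of $\D$ into the unit ball of $\C^n$, states that for $z,w\in\D$
\[
\frac{|1-(b(w)^*\bx,b(z)^*\bx)|^2}{|1-z\bar w|^2}
\le\frac{1-\|b(w)^*\bx\|^2}{1-|w|^2}\cdot\frac{1-\|b(z)^*\bx\|^2}{1-|z|^2}.
\]
Let $w\nt\la$ along a sequence on which the first factor on the right is at most some $C>0$. Since $|\f(z)|\le\|b(z)^*\bx\|$, we obtain
\[
C^{-1}p_\la(z)\le\frac{1-|\f(z)|^2}{|1-\f(z)|^2}=\re\frac{1+\f(z)}{1-\f(z)},\qquad z\in\D.
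\]
So $\bmu_E\{\la\}\ge C^{-1}$ by Lemma \ref{l:mass}(ii), and $\bmu\{\la\}\ge C^{-1}P_E$ by Theorem \ref{t:compress}. Hence $\bx\perp\ker\bmu\{\la\}$, which is (i).
\end{proof}

\section{Strong mutual singularity}\label{s:sing}

For $C^1$ curves the next result is \cite[Theorem 5.1]{LMT}. Its proof is independent of Sections \ref{s:compress}--\ref{s:cond}.

\begin{thm}\label{t:sing}
Let $b\in\sS(n)$, and let $\alpha:\R\to\cU(n)$ be a differentiable curve with $i\alpha'(t)\alpha(t)^*$ positive definite or negative definite for each $t$. Let $\nu$ be a finite positive singular measure on $\T$. Then $\tr\bmu^{\alpha(t)}\perp\nu$ for all but countably many $t\in\R$.
\end{thm}

We need a lemma about a single matrix. The orthogonality relation in its proof is the one behind vector mutual singularity in \cite[Section 4]{LMT}.

\begin{lemma}\label{l:discrete}
Let $\alpha$ be as above and let $\|B\|\le1$. Then $\det(I-B\alpha(t)^*)$ has finitely many zeros in each bounded interval.
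\end{lemma}

\begin{proof}
Otherwise there are $t_k\to t$ with $t_k\ne t$, and unit vectors $\be_k\to\be$, such that $B\alpha(t_k)^*\be_k=\be_k$. In the limit, $B\alpha(t)^*\be=\be$. A contraction has the same fixed vectors as its adjoint, so $B^*\be=\alpha(t)^*\be$. Hence
\[
(\be_k,\be)=(\alpha(t_k)^*\be_k,B^*\be)=(\be_k,\alpha(t_k)\alpha(t)^*\be),
\]
that is, $\be_k\perp(\alpha(t_k)-\alpha(t))\alpha(t)^*\be$. Dividing by $t_k-t$ and letting $k\to\infty$, we get $\be\perp\alpha'(t)\alpha(t)^*\be$. This contradicts definiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}]
The Poisson integral of a finite positive measure tends radially to $\infty$ almost everywhere with respect to the singular part of that measure. Indeed, the symmetric derivative of the singular part is infinite at almost all such points \cite[Theorem 7.15]{RudinRCA}, and $p_\zeta(r\la)\ge1/(4(1-r))$ when $|\zeta-\la|\le1-r$. So the singular part of $\tr\bmu^{\alpha(t)}$ is carried by the Borel set
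\[
X_t=\Bigl\{\la\in\T:\lim_{r\to1^-}\tr\re H_{\alpha(t)}(r\la)=\infty\Bigr\}.
\]
Since $\nu$ is singular, it suffices to show that $\nu(X_t)=0$ for all but countably many $t$.

If this fails, there are $\e>0$ and a bounded sequence of distinct numbers $t_k$ with $\nu(X_{t_k})\ge\e$. As $\nu$ is finite, some point $\la$ belongs to infinitely many of the sets $X_{t_k}$. Choose $r_j\to1^-$ so that $b(r_j\la)$ converges to a contraction $B$. Whenever $I-B\alpha(t)^*$ is invertible, the sequence $H_{\alpha(t)}(r_j\la)$ converges, and so $\la\notin X_t$. Thus $\det(I-B\alpha(t_k)^*)=0$ for infinitely many $k$, contrary to Lemma \ref{l:discrete}.
\end{proof}

\end{document}
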